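# A short proof that spectral data are global coordinates for radial Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serier proved that, for integer angular momentum $a$, the map from an $L^2$ potential to its Dirichlet eigenvalues and terminal velocities has an invertible differential. We give a short proof that uses no transformation operators and no basis or completeness theorem. The Schur test and a Wronskian identity show that the map is a submersion, and Levinson's argument shows that it is injective. An injective submersion has an invertible differential. The proof works for every real $a\ge-\frac12$.

## 1. The result

Fix a real number $a\ge-\frac12$. Write $L^2=L^2_{\mathbb R}(0,1)$, $\int=\int_0^1$ and $[y,z]=yz'-y'z$. Consider

$$-y''+\Big(\frac{a(a+1)}{x^2}+q\Big)y=\lambda y,\qquad 0<x\le1. \tag{1}$$

Let $\varphi(x,\lambda,q)$ be the solution with $\varphi\sim x^{a+1}$ as $x\to0$. The Dirichlet eigenvalues $\lambda_1(q)<\lambda_2(q)<\cdots$ of $q\in L^2$ are the zeros of $\Delta(\lambda,q)=\varphi(1,\lambda,q)$. For $a\ge0$ this is the boundary condition $y(0)=y(1)=0$.

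Put $\varphi_n=\varphi(\cdot,\lambda_n(q),q)$, $b_n(q)=\varphi_n'(1)$ and $\sigma_n=(n+\frac a2)\pi$. Define

$$\tilde\lambda_n(q)=\lambda_n(q)-\sigma_n^2+a(a+1)-\int q,\qquad \kappa_n(q)=\log\Big|\frac{b_n(q)}{b_n(0)}\Big|.$$

The spectral map, called $\lambda^a\times\kappa^a$ in [S], is

$$\Phi(q)=\Big(\int q,\ (\tilde\lambda_n(q))_{n\ge1},\ (n\kappa_n(q))_{n\ge1}\Big).$$

Let $\psi_n$ be the unique solution of (1) at $\lambda_n$ with $[\psi_n,\varphi_n]=1$ and $\int\varphi_n\psi_n=0$. Put

$$u_n=\varphi_n^2\Big/\int\varphi_n^2,\qquad w_n=\varphi_n\psi_n,\qquad X=\mathbb R\times\ell^2_{\mathbb R}\times\ell^2_{\mathbb R}.$$

**Theorem.** *For every real $a\ge-\frac12$, the map $\Phi:L^2\to X$ is real-analytic. At every $q$, its differential $d_q\Phi$ is an isomorphism of $L^2$ onto $X$, with inverse*

$$E(c,\eta,\xi)=c-2\sum_{n\ge1}\eta_nw_n'+2\sum_{n\ge1}\xi_n\frac{u_n'}{n}. \tag{2}$$

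*Moreover, $\Phi$ is a global coordinate system: it is a real-analytic diffeomorphism of $L^2$ onto an open subset of $X$.*

### Previous results

The theorem is due to Pöschel and Trubowitz [PT] for $a=0$ and to Guillot and Ralston [GR] for $a=1$. Serier proved it for all integers $a\ge1$ [S, Theorem 4.1, Corollaries 4.1 and 4.2].

Uniqueness of $q$ from these data is known for real $a\ge-\frac12$, by work of Zhornitskaya and Serov [ZS], Carlson [C2], and Kostenko, Sakhnovich and Teschl [KST]. For integer $a$, Carlson [C1] characterized the spectra, and Albeverio, Hryniv and Mykytyuk [AHM] solved the reconstruction problem by commutation methods.

For the theorem above with general integer $a$, Serier's proof is the only one I know. Recent papers [GGHN, XYBX] still rely on [S] for analyticity of the spectral map, and assume $a$ to be an integer when they use it.

After the standard preliminaries, the proof in [S] has three parts:

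1. Transformation operators [GR, RS] convert products of Bessel functions into trigonometric functions. The resulting operator has a range of codimension $a$.
2. The transformed gradients, together with $x^2,\dots,x^{2a}$, are compared with a trigonometric basis chosen according to the parity of $a$.
3. This enlarged family is shown to be minimal. This is the hardest part. It needs second-order expansions of the gradients, a special test function and two summability lemmas [S, Lemmas 4.2–4.4].

### What is new

Two observations remove all three parts.

* **Upper bounds need no transformation operators.** The gradients differ from trigonometric functions by a kernel of Hilbert type, which the Schur test handles.
* **Completeness of the gradients need not be proved.** It follows from uniqueness and the inverse function theorem. Uniqueness is needed anyway for the global statement, and we prove it in a few lines.

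Integrality of $a$ then plays no role. The theorem therefore covers balls in all dimensions $d\ge2$, where $a=\ell+\frac{d-3}2$ with $\ell=0,1,\dots$. To my knowledge the non-integer case is new.

No result of [S] and no inverse spectral theorem is assumed. The outside inputs are textbook analysis and the classical facts about Bessel functions listed in §3.

## 2. The argument

We will prove three propositions.

**Proposition 1.** *The map $\Phi:L^2\to X$ is real-analytic, and $D=d_q\Phi$ is given by*

$$Dv=\Big(\int v,\ \Big(\int(u_n-1)v\Big)_n,\ \Big(n\int w_nv\Big)_n\Big).$$

**Proposition 2.** *The operator $E:X\to L^2$ in (2) is bounded, and $DE=I$.*

**Proposition 3.** *The map $\Phi$ is injective.*

**Proof of the Theorem.** Fix $q$ and define $\Psi:X\to X$ by $\Psi(\zeta)=\Phi(q+E\zeta)$. Since $d_0\Psi=DE=I$, the map $\Psi$ has a local inverse near $\Phi(q)$, whose differential at $\Phi(q)$ is $I$.

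For $p$ near $q$, the potential $q+E\Psi^{-1}(\Phi(p))$ has the same image under $\Phi$ as $p$. By injectivity,

$$p=q+E\,\Psi^{-1}(\Phi(p)).$$

Differentiating at $p=q$ gives $ED=I$. Thus $D$ is an isomorphism with inverse $E$. The last assertion follows from injectivity and the analytic inverse function theorem. ∎

## 3. Standard preliminaries

The material in this section is classical in substance [PT, GR, C2, KST]. We include proofs. Here $q$ may be complex, and estimates are uniform for $\|q\|_2\le R$, with $R$ arbitrary.

### Bessel functions

On $S=\{z\ne0:\operatorname{Re}z\ge0,\ \operatorname{Im}z\ge-1\}$ put

$$j(z)=\sqrt{\pi z/2}\,J_{a+1/2}(z),\qquad h(z)=i\sqrt{\pi z/2}\,H^{(1)}_{a+1/2}(z).$$

We use the following facts [DLMF, §§10.2, 10.5–10.8, 10.17, 10.21]. The asymptotic formulas in (B2) and (B3) may be differentiated once.

**(B1)** The functions $j(\omega x)$ and $h(\omega x)$ solve (1) with $q=0$ and $\lambda=\omega^2$. Also $[h,j]=1$.

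**(B2)** As $z\to0$, we have $c_aj(z)=z^{a+1}(1+O(z^2))$ for a constant $c_a>0$, and $h(z)=O(|z|^{-a-1/4})$. The spare $\frac14$ absorbs the logarithm that occurs when $a=-\frac12$.

**(B3)** For $|z|\ge1$,

$$j(z)=\sin\big(z-\tfrac{a\pi}2\big)+O\big(e^{|\operatorname{Im}z|}/|z|\big),\qquad h(z)=e^{i(z-a\pi/2)}\big(1+O(1/|z|)\big).$$

**(B4)** The zeros of $\Delta(\cdot,0)$ are the squares of the positive zeros of $j$. By McMahon's formula, $\lambda_n(0)=\sigma_n^2-a(a+1)+O(n^{-2})$.

### Solutions

For $\omega\in S$ with $|\omega|\ge1$, define functions of $x$ by

$$r=\min(1,|\omega|x),\qquad A=r^{a+1}e^{|\operatorname{Im}\omega|x},\qquad B=r^{-a-1/4}e^{-|\operatorname{Im}\omega|x}.$$

Then $AB=r^{3/4}\le1$ and $A/B$ is nondecreasing. By (B2) and (B3), for $k=0,1$,

$$|j^{(k)}(\omega x)|\le Cr^{-k}A,\qquad |h^{(k)}(\omega x)|\le Cr^{-k}B.$$

**Lemma 1.** *Equation (1) with $\lambda=\omega^2$ has solutions $f,g$ such that, for $k=0,1$,*

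$$\omega^{-k}f^{(k)}=j^{(k)}(\omega x)+O\Big(\frac{\sqrt x\,A}{|\omega|\,r^k}\Big),\qquad \omega^{-k}g^{(k)}=h^{(k)}(\omega x)+O\Big(\frac{B}{|\omega|\,r^k}\Big).$$

*For fixed $\omega$ and $\delta>0$, the map $q\mapsto f\in C^1[\delta,1]$ is entire.*

*Proof.* Let $G(x,t)=\omega^{-1}\big(j(\omega x)h(\omega t)-h(\omega x)j(\omega t)\big)$. Since $A/B$ is nondecreasing,

$$|\omega^{-k}\partial_x^kG(x,t)|\le C|\omega|^{-1}r(x)^{-k}A(\max(x,t))\,B(\min(x,t)).$$

Solve by iteration the equations

$$f(x)=j(\omega x)+\int_0^xG(x,t)q(t)f(t)\,dt,\qquad g(x)=h(\omega x)-\int_x^1G(x,t)q(t)g(t)\,dt.$$

Since $AB\le1$, induction bounds the $m$-th terms of the series for $\omega^{-k}f^{(k)}$ and $\omega^{-k}g^{(k)}$ by

$$\frac{CA}{r^k\,m!}\Big(\frac C{|\omega|}\int_0^x|q|\Big)^m\qquad\text{and}\qquad\frac{CB}{r^k\,m!}\Big(\frac C{|\omega|}\int_x^1|q|\Big)^m.$$

These terms are homogeneous polynomials of degree $m$ in $q$. Sum over $m\ge1$ and use $\int_0^x|q|\le R\sqrt x$. ∎

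Equation (1) is unchanged if $(\lambda,q)$ is replaced by $(1,q+1-\lambda)$. So Lemma 1 with $\omega=1$ provides a solution $\varphi=c_af$ that is entire in $(\lambda,q)$. Uniformly on bounded sets of $(\lambda,q)$,

$$\varphi=x^{a+1}\big(1+O(\sqrt x)\big),\qquad\varphi'=x^a\big(a+1+O(\sqrt x)\big). \tag{3}$$

Near $0$, a second solution is $\varphi\int_x^\delta\varphi^{-2}$, and this integral diverges as $x\to0$. Hence the condition $\varphi\sim x^{a+1}$ determines $\varphi$. It also follows that every solution $y$ of (1) satisfies

$$y=O(x^{-a-1/4}),\quad y'=O(x^{-a-5/4}),\quad\varphi y=O(x^{3/4}),\quad(\varphi y)'=O(x^{-1/4}), \tag{4}$$

with constants depending on $y$.

By uniqueness, $\varphi=c_a\omega^{-a-1}f$ for every $\omega$ in Lemma 1. Thus, for fixed $x>0$ and $|\omega|\to\infty$,

$$\varphi(x,\omega^2,q)=c_a\omega^{-a-1}\Big(\sin\big(\omega x-\tfrac{a\pi}2\big)+O\big(e^{|\operatorname{Im}\omega|x}/|\omega|\big)\Big). \tag{5}$$

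Conjugating $\omega$ and $q$ extends (5) to the whole half-plane $\operatorname{Re}\omega\ge0$.

### Two identities

If $y$ and $z$ solve (1) at $\lambda$ and $\mu$, then $[y,z]'=(\lambda-\mu)yz$. For the regular solutions, (3) gives $[\varphi_\lambda,\varphi_\mu]=O(x^{2a+3/2})\to0$ as $x\to0$. Therefore

$$[\varphi_\lambda,\varphi_\mu](x)=(\lambda-\mu)\int_0^x\varphi_\lambda\varphi_\mu. \tag{6}$$

Taking $\mu=\bar\lambda$ shows that, for real $q$ and non-real $\lambda$, the function $\varphi$ has no zero in $(0,1]$. In particular, real potentials have real eigenvalues.

Next, let $\dot\varphi$ be the derivative of $\varphi$ with respect to $(\lambda,q)$ in a direction $(\dot\lambda,v)$. Differentiating (1) gives $[y,\dot\varphi]'=(v-\dot\lambda)\varphi y$ for any solution $y$ at $\lambda$. Cauchy's estimate applied to (3) gives $\dot\varphi=O(x^{a+3/2})$ and $\dot\varphi'=O(x^{a+1/2})$. So $[y,\dot\varphi]\to0$ at $0$ by (4), and

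$$[y,\dot\varphi](1)=\int(v-\dot\lambda)\varphi y. \tag{7}$$

At a zero of $\Delta$ we have $\varphi'(1)\neq0$. Taking $y=\varphi$ and $(\dot\lambda,v)=(1,0)$ there gives $\varphi'(1)\,\partial_\lambda\Delta=\int\varphi^2$. So a zero is simple exactly when $\int\varphi^2\ne0$. This always holds for real $q$.

### Eigenvalues

Let $\Gamma_n$ be the circle $|\lambda|=(\sigma_n+\frac\pi2)^2$. We have $|\sin z|\ge\frac14e^{|\operatorname{Im}z|}$ whenever $\operatorname{dist}(z,\pi\mathbb Z)\ge\frac\pi4$ [PT, Lemma 2.1]. Hence (5) gives

$$\Delta(\omega^2,q)=c_a\omega^{-a-1}\sin\big(\omega-\tfrac{a\pi}2\big)\big(1+O(1/n)\big) \tag{8}$$

for $\omega^2\in\Gamma_n$, and also for $|\omega-\sigma_n|=1$.

Let $\mathcal U$ be the complex ball $\|q\|_2<R$. By Rouché's theorem there is $N=N(R)$ such that the following hold for $q\in\mathcal U$ and $n\ge N$.

* Inside $\Gamma_n$, the function $\Delta(\cdot,q)$ has as many zeros as $\Delta(\cdot,0)$. By (B4), this number is $n$.
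* It has exactly one zero $\omega_n^2$ with $|\omega_n-\sigma_n|<1$, and this zero is simple. By (5), $\omega_n=\sigma_n+O(1/n)$.

Thus $\lambda_n=\omega_n^2$ for real $q\in\mathcal U$ and $n>N$. By this count and the implicit function theorem, every $\lambda_n$ and $b_n$ is real-analytic on $L^2$. Since $b_n$ never vanishes, it has constant sign, so

$$b_n(q)=b_n(0)e^{\kappa_n(q)}. \tag{9}$$

For $n>N$, the functions $\lambda_n=\omega_n^2$ and $b_n\ne0$ are holomorphic on all of $\mathcal U$. As $\mathcal U$ is convex, (9) extends $\kappa_n$ holomorphically to $\mathcal U$. The definitions of $u_n$ and $w_n$ also make sense there, because $\int\varphi_n^2\ne0$.

### Gradients

In (7) take $\lambda=\lambda_n$ and $\dot\lambda=d_q\lambda_n(v)$. Then $\dot\varphi(1)=0$, so the left side equals $y(1)\,d_qb_n(v)$. Choose first $y=\varphi_n$, and then $y=\psi_n$, for which $\psi_n(1)=1/b_n$. This gives

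$$d_q\lambda_n(v)=\int u_nv,\qquad d_q\kappa_n(v)=\int w_nv. \tag{10}$$

## 4. The upper bound and analyticity

**Lemma 2.** *For $N$ large enough there is a constant $C$ with the following property. Let $q\in\mathcal U$, and let $(F_n)_{n>N}$ be any of the four sequences*

$$u_n-1,\qquad u_n'/n,\qquad nw_n,\qquad w_n'.$$

*Then, for all $v\in L^2_{\mathbb C}$ and $\xi\in\ell^2_{\mathbb C}$,*

$$\sum_{n>N}\Big|\int F_nv\Big|^2\le C\|v\|_2^2,\qquad\Big\|\sum_{n>N}\xi_nF_n\Big\|_2^2\le C\sum_{n>N}|\xi_n|^2.$$

*Proof.* The two inequalities are dual to each other, so we prove the first. Put

$$\theta_n=\sigma_nx-\tfrac{a\pi}2,\qquad\varepsilon(s)=\min(s^{-1/4},s^{-3/4}).$$

Write $\approx$ for equality up to $O(\varepsilon(nx))$, uniformly in $n$, $x$ and $q$. Take $f,g$ from Lemma 1 with $\omega=\omega_n=\sigma_n+O(1/n)$. We claim that

$$f^2\approx\sin^2\theta_n,\qquad\frac{(f^2)'}\omega\approx\sin2\theta_n,\qquad fg\approx e^{i\theta_n}\sin\theta_n,\qquad\frac{(fg)'}\omega\approx e^{2i\theta_n}. \tag{11}$$

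Where $|\omega|x\ge1$, Lemma 1 and (B3) show that $f,\ f'/\omega,\ g,\ g'/\omega$ equal $\sin\theta_n,\ \cos\theta_n,\ e^{i\theta_n},\ ie^{i\theta_n}$ up to $O(1/(nx))$. Where $|\omega|x\le1$, we have $A\le CB$, so each left side of (11) is $O(AB/r)=O((nx)^{-1/4})$. The right sides are bounded, so they obey the same estimate there. This proves (11).

Since $\int\varepsilon(nx)\,dx\le4n^{-3/4}$, integrating (11) gives

$$\int f^2=\tfrac12+O(n^{-3/4}),\qquad\int fg=\tfrac i2+O(n^{-3/4}).$$

Lemma 1 at $x=1$ and (B1) give $[g,f]=\omega(1+O(1/n))$. By the definitions of $u_n$ and $w_n$,

$$u_n=\frac{f^2}{\int f^2},\qquad w_n=\frac{fg-u_n\int fg}{[g,f]}.$$

Insert (11) into these formulas and their derivatives. Using $n^{-3/4}\le\varepsilon(nx)$ and $\omega/n=\pi+O(1/n)$, we obtain

$$u_n-1\approx-\cos2\theta_n,\qquad\frac{u_n'}n\approx2\pi\sin2\theta_n,\qquad nw_n\approx\frac{\sin2\theta_n}{2\pi},\qquad w_n'\approx\cos2\theta_n.$$

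The sequence $e^{2i\theta_n}=e^{2\pi inx}e^{ia\pi(x-1)}$ is orthonormal, and so is its conjugate. Bessel's inequality therefore handles the trigonometric terms.

For the errors we use Schur's proof of Hilbert's inequality [HLP, Ch. IX]. The function $\varepsilon(s)s^{-1/2}$ is decreasing, and its integral over $(0,\infty)$ is $8$. Hence

$$\int_0^1\varepsilon(nx)x^{-1/2}dx\le8n^{-1/2},\qquad\sum_{n\ge1}\varepsilon(nx)n^{-1/2}\le8x^{-1/2}.$$

By Cauchy–Schwarz,

$$\sum_n\Big(\int\varepsilon(nx)|v|\,dx\Big)^2\le\sum_n8n^{-1/2}\int\varepsilon(nx)x^{1/2}|v|^2dx\le64\|v\|_2^2.\qquad∎$$

**Proof of Proposition 1.** For $q\in\mathcal U$ and $n>N$, integrating (10) along the segment from $0$ to $q$ gives

$$\tilde\lambda_n(q)=\tilde\lambda_n(0)+\int_0^1\!\!\int_0^1\big(u_n(x,tq)-1\big)q(x)\,dx\,dt,$$

$$n\kappa_n(q)=\int_0^1\!\!\int_0^1nw_n(x,tq)\,q(x)\,dx\,dt.$$

By (B4), Lemma 2 and Minkowski's inequality, both sequences are bounded in $\ell^2$, uniformly on $\mathcal U$.

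A locally bounded map into $\ell^2$ with holomorphic coordinates is holomorphic, and may be differentiated coordinatewise [PT, Appendix A]. The finitely many remaining coordinates of $\Phi$ are real-analytic by §3. Since $R$ is arbitrary, $\Phi$ is real-analytic on $L^2$. The formula for $D$ follows from (10). ∎

## 5. The right inverse

**Proof of Proposition 2.** By (4), each $u_n$ and $w_n$ vanishes at $0$ and has its derivative in $L^2$. Each also vanishes at $1$. Lemma 2 controls the terms of (2) with $n>N$, so $E$ is bounded.

We claim that

$$\int u_nu_m'=\int w_nw_m'=0,\qquad\int w_nu_m'=-\int u_nw_m'=\tfrac12\delta_{nm}. \tag{12}$$

This is the classical Wronskian computation of [PT]. Let $y$ and $z$ solve (1) at $\lambda_n$ and $\lambda_m$, and put $U=\varphi_ny$ and $V=\varphi_mz$. Integration by parts gives $\int UV'=\frac12\int[U,V]$. Also

$$[U,V]=yz\,[\varphi_n,\varphi_m]+\varphi_n\varphi_m\,[y,z],$$

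and hence

$$(\lambda_n-\lambda_m)[U,V]=\big([\varphi_n,\varphi_m]\,[y,z]\big)'.$$

The product being differentiated vanishes at $1$. Near $0$ it is $O(x^{2a+3})\,O(x^{-2a-3/2})$ by (6) and (4), so it tends to $0$. This proves (12) for $n\ne m$. For $n=m$, use $[U,U]=0$, $[w_n,u_n]=u_n$ and $\int u_n=1$.

We also have

$$\int(u_n-1)=\int w_n=\int u_n'=\int w_n'=0.$$

With $e_m$ the $m$-th unit vector of $\ell^2$, these relations and (12) say that

$$D1=(1,0,0),\qquad D(-2w_m')=(0,e_m,0),\qquad D(2u_m'/m)=(0,0,e_m).$$

Since $D$ and $E$ are bounded, $DE=I$. ∎

## 6. Injectivity

The idea is Levinson's [L]. We use the cross-difference of solutions, as in Bennewitz [B].

**Proof of Proposition 3.** Suppose $\Phi(p)=\Phi(q)$. Then $p$ and $q$ have the same eigenvalues $\lambda_n$ and, by (9), the same numbers $b_n$. We indicate the potential by a subscript.

Let $\chi_q$ solve (1) with $\chi_q(1)=0$ and $\chi_q'(1)=1$. Fix $x\in(0,1]$. The equation is regular on $[x,1]$, so $\chi_q(x,\lambda)$ is entire in $\lambda=\omega^2$ and is $O(e^{|\operatorname{Im}\omega|(1-x)}/|\omega|)$ as $|\omega|\to\infty$ [PT, Ch. 1]. The same holds for $\chi_p$. Consider

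$$K(\lambda)=\frac{\varphi_p(x,\lambda)\chi_q(x,\lambda)-\varphi_q(x,\lambda)\chi_p(x,\lambda)}{\Delta_q(\lambda)}.$$

At $\lambda_n$ we have $\varphi_p=b_n\chi_p$ and $\varphi_q=b_n\chi_q$, so the numerator vanishes. The zeros of $\Delta_q$ are simple, so $K$ is entire.

On $\Gamma_n$ with $n$ large, the numerator is $O(|\omega|^{-a-2}e^{|\operatorname{Im}\omega|})$ by (5), while $|\Delta_q|\ge C^{-1}|\omega|^{-a-1}e^{|\operatorname{Im}\omega|}$ by (8). Thus $K=O(1/n)$ on $\Gamma_n$, and $K\equiv0$ by the maximum principle.

Now fix $\lambda=i$ and let $x$ vary. By (6), neither $\varphi_p$ nor $\varphi_q$ vanishes on $(0,1]$. So $\chi_p/\varphi_p=\chi_q/\varphi_q$ there. Differentiating, and using $[\varphi,\chi]=\Delta$, gives

$$\Delta_p(i)/\varphi_p^2=\Delta_q(i)/\varphi_q^2.$$

Hence $\varphi_p/\varphi_q$ is constant, and the constant is $1$ by (3). Subtracting the two equations (1) gives $(p-q)\varphi_q=0$, so $p=q$. ∎

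This completes the proof of the Theorem.

## 7. Isospectral sets

Serier's description of isospectral sets [S, Theorem 4.2] now follows for every real $a\ge-\frac12$.

Since $\tilde\lambda_n\to0$, two potentials have the same spectrum exactly when the first two components of $\Phi$ agree. So $\Phi$ maps each isospectral set onto an open subset of a translate of $\{0\}\times\{0\}\times\ell^2$. Each isospectral set is therefore a real-analytic submanifold of $L^2$. Its tangent and normal spaces at $q$ are

$$E(\{0\}\times\{0\}\times\ell^2)=\Big\{\sum_n\xi_n\frac{u_n'}n:\ \xi\in\ell^2\Big\},$$

$$D^*(\mathbb R\times\ell^2\times\{0\})=\Big\{c+\sum_n\eta_n(u_n-1):\ c\in\mathbb R,\ \eta\in\ell^2\Big\}.$$
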